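\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\mathfrak m}
\newcommand{\len}{\lambda}
\newcommand{\Jac}{\operatorname{Jac}}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{discussion}[theorem]{Discussion}

\begin{document}

\title{Sharp bounds on the first Hilbert coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D40, 13B22, 13H15; Secondary 13A30, 14H20}

\begin{abstract}
We find the largest possible first Hilbert coefficient of an ideal of finite colength in a Cohen-Macaulay local ring, given the multiplicity $e_0$ of the ideal and the colength $\ell\geq 2$ of its integral closure. It is $\binom{e_0-\ell}{2}+1$. For ideals of essential rank one it drops to the Castelnuovo number $\sum_{j\geq 1}\max(e_0-j\ell,0)$, which is less than $e_0^2/2\ell$. Both results hold in every positive dimension, and examples show that they are sharp for all $e_0>\ell$. Together they give the optimal form of a bound of Hanumanthu and Huneke.
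\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a Cohen-Macaulay local ring of dimension $d\geq 1$ whose residue field $k$ is infinite, and let $I$ be an $\m$-primary ideal with integral closure $\bar I$. We write $\len$ for length, $\mu$ for the least number of generators, and $[a]_+$ for $\max(a,0)$. The Hilbert coefficients $e_j=e_j(I)$ are the integers for which
$$\len(R/I^{n+1})=e_0\binom{n+d}{d}-e_1\binom{n+d-1}{d-1}+\dots+(-1)^de_d$$
when $n$ is large. Our bounds on $e_1$ are expressed through
$$\ell=\len(R/\bar I),\qquad c=e_0-\ell,\qquad b=\mu(I)-d+\len(\bar I/I).$$
If $J$ is a minimal reduction of $I$, then $c=\len(\bar I/J)$ and $b=\len(\bar I/(\m I+J))$. When $c=0$ we have $I=J$ and $e_1=0$. We exclude this case from now on, so that $1\leq b\leq c$.

The basic lower bound is Northcott's inequality $e_1\geq e_0-\len(R/I)$ \cite{N}, and the basic upper bound is $e_1\leq\binom{e_0}{2}$ \cite{KM}. For $I=\m$, Elias \cite{E1} found the sharp bound $\binom{e_0}{2}-\binom{\mu(\m)-d}{2}$. Rossi and Valla \cite[Theorem 3.2]{RV} extended it to all $I$ in the form
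\begin{equation}\label{rv}
e_1\leq\binom{e_0}{2}-\binom{\mu(I)-d}{2}-\len(R/I)+1.
\end{equation}
Hanumanthu and Huneke \cite{HH} brought in the integral closure. In dimension one they proved that $e_1\leq \binom{e_0-r}{2}$ if there is a strict chain of integrally closed ideals of length $r$ from $\bar I$ to $\m$. For an analytically unramified domain of any dimension they deduced that
\begin{equation}\label{hh}
e_1\leq\binom{e_0-n}{2},\qquad n=\Big\lfloor\frac{\ell-1}{t}\Big\rfloor,
\end{equation}
where $t$ is the \emph{essential rank} of $I$, an invariant which counts Rees valuations with weights. This is strongest when $t=1$, where it reads $e_1\leq\binom{c+1}{2}$. Further bounds, involving the order of $I$, are due to Elias \cite{E2,E3} and to Dung, Elias and Hoa \cite{DEH}. A comparison of the known bounds is given in \cite[Remark 4.8]{DEH}.

This paper determines the best bound in terms of $e_0$, $\ell$ and $t$. Our first result, Theorem~\ref{mainA}, needs no assumption on $R$ or $t$. It says that whenever $\bar I\neq\m$,
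\begin{equation}\label{A}
e_1\leq\binom{e_0-\ell}{2}-\binom{b-1}{2}+1.
\end{equation}
Our second result, Theorem~\ref{mainB}, says that for $t=1$ much more is true:
\begin{equation}\label{B}
e_1\leq\sum_{j\geq1}[e_0-j\ell]_+<\frac{e_0^2}{2\ell}.
\end{equation}
For $e_0$ large this divides \eqref{hh} by about $\ell$. The sum is Castelnuovo's bound for the genus of a curve of degree $e_0+1$ in $\mathbb P^{\ell+1}$. Examples show that \eqref{B} is attained for all $e_0$ and $\ell$, and that the value $\binom{e_0-\ell}{2}+1$ is attained for every possible $t\geq2$. We also find all triples $(e_0,e_1,\ell)$ that come from integrally closed ideals other than $\m$.

The proof of \eqref{A} refines the method of Rossi and Valla \cite{RV}, which uses the Ratliff-Rush filtration. The proof of \eqref{B} passes to a graded ring built from a valuation. It then follows Castelnuovo's idea of cutting with a generic hyperplane (see \cite{Ha}), and uses a tool from additive combinatorics to control the section.

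\section{Dimension One}

In this section $d=1$, $K$ is the total ring of fractions of $R$, and $xR$ is a minimal reduction of $I$. The ring $B=R[I/x]$ is a finite $R$-module, and $I^n=x^nB$ for large $n$. If $M\subset K$ is a finitely generated $R$-module containing a nonzerodivisor, then $\len(M/zM)=\len(R/zR)$ for each nonzerodivisor $z\in\m$. It follows that
$$e_0=\len(B/xB),\qquad e_1=\len(B/R);$$
see \cite{Li}. In particular $e_1(I)\leq e_1(\bar I)$.

For $z=x$ the next lemma is the strict growth of the Hilbert function of the Ratliff-Rush filtration, as in \cite{RV}.

\begin{lemma}\label{filt}
Let $z\in\m$ be a nonzerodivisor, put $\Lambda=B/zB$, and let $W_n$ be the image of $B\cap z^{-n}R$ in $\Lambda$. Then
$$e_1=\sum_{n\geq0}\len(\Lambda/W_n).$$
If $z^qI\subset xR$, then $W_q$ generates $\Lambda$ as an $R$-algebra, and $W_{n+q}\neq W_n$ whenever $W_n\neq\Lambda$.
\end{lemma}

\begin{proof}
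Put $L_n=B\cap z^{-n}R$. Then $L_0=R$, and $L_n=B$ for large $n$. Multiplication by $z$ gives exact sequences
$$0\to B/L_{n+1}\to B/L_n\to\Lambda/W_n\to0,$$
and the formula follows by adding lengths. If $z^qI\subset xR$, then $I/x\subset L_q$, so $W_q$ generates $\Lambda$. Since $1\in W_n$ and $W_qW_n\subset W_{n+q}$, an equality $W_{n+q}=W_n$ forces $W_n=\Lambda$.
\end{proof}

\begin{theorem}\label{oneA}
Let $R$ be a one-dimensional Cohen-Macaulay local ring and $I$ an $\m$-primary ideal. Then $e_1\leq\binom{c+1}{2}-\binom b2$. If $\bar I\neq\m$, then
$$e_1\leq\binom c2-\binom{b-1}{2}+1.$$
\end{theorem}

\begin{proof}
We use Lemma~\ref{filt} with $z=x$ and $q=1$. Let $s$ be the least integer with $W_s=\Lambda$, and put $F_n=R\cap x^nB$. We have $W_0=R/F_1$ and $F_1\subset\bar I$. Hence $\len(\Lambda/W_0)\leq c$, and
\begin{equation}\label{slope}
\len(\Lambda/W_n)\leq c-n\quad\text{for }0\leq n\leq s.
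\end{equation}

We first show that $s\leq c-b+1$. Let $2\leq n\leq s$. Since $W_{n-1}\neq\Lambda$, it is not stable under multiplication by $I/x$. So there are $y\in I$ and $f\in F_{n-1}$ such that the class of $yf/x^n$ is not in $W_{n-1}$. The element $yf$ lies in $\m I\cap F_n$. It does not lie in $F_{n+1}+xR$. Indeed, if $yf=g+xh$ with $g\in F_{n+1}$ and $h\in R$, then $h\in F_{n-1}$ and $yf/x^n\equiv h/x^{n-1}$ modulo $xB$, against the choice of $y$ and $f$. The ideals $(\m I\cap F_n)+xR$, for $2\leq n\leq s+1$, therefore form a strict chain. Thus
$$s-1\leq\len((\m I+xR)/xR)=c-b.$$
With \eqref{slope} this gives $e_1\leq\sum_{n=0}^{c-b}(c-n)=\binom{c+1}{2}-\binom b2$.

Now let $\bar I\neq\m$. We claim that if $s\geq2$, then $\len(\Lambda/W_1)\leq c-2$. Suppose not. Then $F_1=\bar I$ and $\len(W_1/W_0)=1$. The module $\m W_1$ is contained in $W_0$ and consists of nilpotent elements, so it is contained in the maximal ideal $\m W_0$ of $W_0$. As $W_1$ generates $\Lambda$, it follows that $\m W_0$ is an ideal of $\Lambda$. In other words,
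$$\m B=\m+xB.$$
Put $Q=\bar I:\m$. Then $\bar I\subsetneq Q\subset\m$ and $\m Q\subset xB$. An element of $QB$ can be written as $g+xh$ with $g\in\m$ and $h\in B$. Then $\m g\subset xB\cap R=\bar I$, so $g\in Q$. Hence $QB\subset Q+xB$, and the ideal $\mathfrak b=x^{-1}\m QB$ of $B$ satisfies
$$\mathfrak b\subset x^{-1}\m Q+\m B.$$
The right side maps into $W_1$. So $W_0+\mathfrak b\Lambda$ is a subalgebra of $\Lambda$ lying between $W_0$ and $W_1$. It cannot be $W_1$, because $W_1$ generates $\Lambda$ and $W_1\neq\Lambda$. Therefore $\mathfrak b\Lambda\subset W_0$. This ideal of $\Lambda$ is proper, so it contains no unit and lies in $\m W_0$. We conclude that $\mathfrak b\subset\m B$, that is,
$$Q\,(\m B)\subset x\,(\m B).$$
Since $\m B$ is a faithful finitely generated $R$-module, the determinant trick shows that $Q$ is integral over $xR$. Then $Q\subset\bar I$, a contradiction. This proves the claim.

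By the claim and Lemma~\ref{filt}, $\len(\Lambda/W_n)\leq c-n-1$ for $1\leq n\leq s-1$. Therefore
$$e_1\leq c+\sum_{n=1}^{c-b}(c-n-1)=\binom c2-\binom{b-1}{2}+1.\qedhere$$
\end{proof}

\begin{definition}
Let $S$ be the integral closure of $R$ in $K$. Following \cite[Definition 2.6]{HH}, we call $t=\dim_kS/\Jac(S)$ the \emph{essential rank} of $R$. We say that $R$ is \emph{unibranch} if $S$ is local.
\end{definition}

The essential rank is finite by the Krull-Akizuki theorem, and $t=1$ implies that $R$ is unibranch. One always has $t\leq c+1$. To see this, take a finite $R$-subalgebra $S'\subset S$ mapping onto $S/\Jac(S)$. The image of $\m$ in $\Jac(S')/xS'$ has length at least $\ell-1$, so $e_0=\len(S'/xS')\geq t+\ell-1$.

In the examples $k$ is algebraically closed.

\begin{example}\label{exA}
Let $(R_1,\m_1)$ be a reduced complete one-dimensional local $k$-algebra with residue field $k$ and multiplicity $c$, and let $\ell\geq2$. Put
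$$R=R_1\times_kk[[u]],\qquad I=\m_1\times u^\ell k[[u]].$$
The ideal $I$ is the preimage of $u^\ell k[[u]]$ under $R\to k[[u]]$, so it is integrally closed of colength $\ell$. From $I^n=\m_1^n\times u^{n\ell}k[[u]]$ we get $\len(R/I^n)=\len(R_1/\m_1^n)+n\ell-1$. Hence
$$e_0(I)=c+\ell,\qquad e_1(I)=e_1(\m_1)+1,\qquad b=\mu(\m_1).$$

(a) Let $R_1$ be a plane curve with $t-1$ branches, where $2\leq t\leq c+1$. Then $e_1(\m_1)=\binom c2$. So $R$ has essential rank $t$ and $e_1(I)=\binom c2+1$.

(b) Let $R_1\subset k[[\tau]]$ be the ring of the numerical semigroup
$$\langle c,c+1\rangle\cup\{N,N+1,\dots\},\qquad N\geq c.$$
Since $R_1[\m_1/\tau^c]=k[[\tau]]$, the number of gaps of the semigroup is $e_1(\m_1)$. As $N$ grows, this number goes from $c-1$ to $\binom c2$ in steps of at most one. So $e_1(I)$ takes every value from $c$ to $\binom c2+1$.

(c) In (b), take $N=sc$, where $s=c-b+1$ and $2\leq b\leq c$. The minimal generators of the semigroup are $c$, $c+1$ and $sc+i$ for $s<i<c$, and there are $b$ of them. The number of gaps is $\sum_{j=0}^{s-1}(c-1-j)=\binom c2-\binom{b-1}{2}$. Thus the second inequality of Theorem~\ref{oneA} is an equality.
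\end{example}

These rings have at least two branches. We now show that this is necessary for $e_1$ to be anywhere near so large, and we begin with two lemmas. The first uses Dyson's transform in the linear form introduced by Hou, Leung and Xiang \cite{HLX}. It is a variant of the linear versions of Olson's theorem in \cite{EL,BL}. The product of two subspaces of an algebra means the span of the products of their elements.

\begin{lemma}\label{dyson}
Let $\Gamma$ be a finite-dimensional commutative local algebra over a field $F$, with residue field $E$. Let $U\subset V$ and $Y$ be subspaces of $\Gamma$, all containing $1$. Assume that $U\to E$ is injective, that $V$ generates $\Gamma$, and that $VY\neq\Gamma$. Then there is a field $H$ between $F$ and $E$ such that
$$\dim VY-\dim Y\geq\max\{[H:F],\ \dim U-[H:F]\}.$$
\end{lemma}

\begin{proof}
Consider the pairs of subspaces $(U',Y')$ such that
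$$1\in U'\subset U,\quad Y\subset Y',\quad U'Y'\subset UY,\quad \dim U'+\dim Y'=\dim U+\dim Y.$$
One such pair is $(U,Y)$. Choose one with $\dim U'$ least. If $g\in Y'$ is a unit, then $(U'\cap g^{-1}Y',\,Y'+gU')$ is another such pair, so $gU'\subset Y'$. Since $\Gamma$ is local and $1\in Y'$, the space $Y'$ is spanned by units. Hence $Y'$ is a module over the local algebra $F[U']$. Let $H\subset E$ be the residue field of this algebra. We have $\dim U'\leq[H:F]$ and $Y'\subset VY$, so
$$\dim VY-\dim Y\geq\dim U-\dim U'\geq\dim U-[H:F].$$

As $1\in Y'\neq\Gamma$, there is $g\in V$ with $gY'\not\subset Y'$. Then $(Y'+gY')/Y'$ is a nonzero $F[U']$-module. Therefore
\begin{align*}
[H:F]&\leq\dim(Y'+gY')-\dim Y'\\
&\leq\dim(Y'+gY)-\dim Y\leq\dim VY-\dim Y.\qedhere
\end{align*}
\end{proof}

The second lemma takes the place of the uniform position principle. It holds in every characteristic.

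\begin{lemma}\label{fields}
Let $0=a_0<a_1<\dots<a_{\ell-1}<\nu$ be integers. In the rational function field $E^*=k(\tau,T_1,\dots,T_{\ell-1})$ put
$$T_0=-\tau^\nu-\sum_{i\geq1}T_i\tau^{a_i},\qquad F=k(T_0,\dots,T_{\ell-1}).$$
Then $[H:F]\geq\ell$ for every field $H$ with $F\subsetneq H\subset E^*$.
\end{lemma}

\begin{proof}
We may assume that $\ell\geq2$. The elements $T_0,\dots,T_{\ell-1}$ are algebraically independent, and $p(Z)=Z^\nu+\sum_{i\geq0}T_iZ^{a_i}$ is the minimal polynomial of $\tau$ over $F$. Let $\delta=\gcd(\nu,a_1,\dots,a_{\ell-1})$, and note that $\ell\leq\nu/\delta$. Over $E^*$ we can write
$$p(Z)=(Z^\nu-\tau^\nu)+\sum_{i\geq1}T_i(Z^{a_i}-\tau^{a_i})=(Z^\delta-\tau^\delta)\,p_1(Z).$$
The polynomial $p_1$ has degree one in $T_1,\dots,T_{\ell-1}$, and its coefficients in $k(\tau)[Z]$ have no common factor. It is monic in $Z$, so by Gauss's lemma it is irreducible in $E^*[Z]$.

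Let $\phi$ be the minimal polynomial of $\tau$ over $H$. It divides $p$, and its degree is $\nu/[H:F]\leq\nu/2$. If $p_1$ does not divide $\phi$, then $\phi$ divides $Z^\delta-\tau^\delta$. If $p_1$ divides $\phi$, then $\nu-\delta\leq\nu/2$, so $\nu/2\leq\delta$. In both cases $\deg\phi\leq\delta$, and so $[H:F]\geq\nu/\delta\geq\ell$.
\end{proof}

\begin{theorem}\label{oneB}
Let $R$ be a one-dimensional unibranch Cohen-Macaulay local ring and $I$ an $\m$-primary ideal. Put $\theta=\ell$ if $R$ has essential rank one, and $\theta=\lceil(\ell+1)/2\rceil$ otherwise. Then
$$e_1\leq\sum_{n\geq0}[c-n\theta]_+.$$
\end{theorem}

\begin{proof}
We may assume that $I=\bar I$. Since $S$ is local, $R$ has one minimal prime, and $S$ modulo its nilradical is a discrete valuation ring. Let $v\colon K\to\mathbb Z\cup\{\infty\}$ be the valuation, so that $S=\{f: v(f)\geq0\}$. Its associated graded ring is a polynomial ring $\kappa[\tau]$, where $[\kappa:k]$ is the essential rank. Put $\nu=v(x)$ and $I_n=\{f\in R: v(f)\geq n\}$. Then $I=I_\nu$.

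Suppose first that $I=xR+I_n$ for all $n\geq\nu$. Let $D=\bigoplus I_n/I_{n+1}\subset\kappa[\tau]$, and let $X\in D_\nu$ be the class of $x$. Our assumption gives $D_n=XD_{n-\nu}$ for $n\geq\nu$. So $D$ is the part of nonnegative degree of $D[X^{-1}]$. This graded domain is finite over $k[X,X^{-1}]$, hence its nonzero homogeneous elements are units. As $D_0=k$, it follows that $D$ is a polynomial ring over $k$ in one variable, necessarily of degree $\nu/\ell$. Thus there is $z\in\m$ with $v(z^\ell)=\nu$, and we may take $x=z^\ell$. Apply Lemma~\ref{filt} with $q=\ell$. We have $\len(\Lambda)=e_0/\ell$ and $\len(W_n)\geq\min(e_0/\ell,\,1+\lfloor n/\ell\rfloor)$. Hence $e_1\leq\sum_{j\geq1}[e_0-j\ell]_+$, which is enough because $\theta\leq\ell$.

From now on let $\rho\geq\nu$ be the largest integer such that $I=xR+I_\rho$.

\emph{Step 1: a graded ring.}
Let $P=\bigoplus_{n\in\mathbb Z}P_nw^n$ be the $R$-subalgebra of $K[w,w^{-1}]$ generated by
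$$w^{-1},\qquad x^{-1}w^{-\nu},\qquad I_aw^a\quad(1\leq a\leq\rho).$$
Then $P_{n+1}\subset P_n$ and $P_{n+\nu}=xP_n$, and $v\geq n$ on $P_n$. The ring $P_0$ is a finitely generated $R$-algebra inside $S$. So it is a finite $R$-module, and it is local. Put $R_n=R\cap P_n$. Then $R_n=I_n$ for $n\leq\rho$, and $R_n=P_n$ for large $n$. Let
$$G=\bigoplus_{n\geq0}R_n/R_{n+1}\subset P/w^{-1}P,$$
and now let $X\in G_\nu$ be the class of $x$. It is a unit of $P/w^{-1}P$, hence a nonzerodivisor of $G$. The $k$-algebra $G[X^{-1}]=P/w^{-1}P$ is generated by $G_{\leq\rho}$ and $X^{-1}$.

The valuation gives a graded homomorphism $G\to\kappa[\tau]$, whose image we call $\bar G$. It is injective in degrees less than $\rho$, and we claim that its kernel is the nilradical of $G$. Let $f\in R_n$ with $v(f)>n$. Then $f^\nu/x^n$ lies in the maximal ideal of $P_0$, so some power of it lies in $xP_0$. This shows that the class of $f$ in $G_n$ is nilpotent, as claimed.

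Put
$$h(n)=\len(R_{n-\nu}/R_n)=\dim G_{<n}-\dim G_{<n-\nu}.$$
This is the dimension of $(G/XG)_{<n}$, so $h$ is nondecreasing. We have $h(\nu)=\ell$, and $h(n)=e_0$ for large $n$.

\emph{Step 2: a bound for $e_1$ in terms of $h$.}
Let $C_j=\sum_{i=0}^jx^{-i}R_{i\rho}$. Then $C_0=R$, and $B=R[I_\rho/x]$ is contained in $\bigcup_jC_j$. Since $j\rho-\nu\geq(j-1)\rho$, the module $C_j/C_{j-1}$ is a quotient of $R_{j\rho}/xR_{j\rho-\nu}$. The length of the latter is $e_0-h(j\rho)$. Hence
\begin{equation}\label{stair}
e_1\leq\sum_{j\geq1}\big(e_0-h(j\rho)\big).
\end{equation}
As $h(\rho)\geq\ell$, it remains to prove that
\begin{equation}\label{growth}
h((j+1)\rho)\geq\min\{e_0,\ h(j\rho)+\theta\}\quad\text{for }j\geq1.
\end{equation}

\emph{Step 3: a generic hyperplane section.}
Choose a homogeneous basis $z_0=1,z_1,\dots,z_{\ell-1}$ of $G_{<\nu}$. Let $T_0,\dots,T_{\ell-1}$ be variables, and put
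$$F=k(T_0,\dots,T_{\ell-1}),\qquad u=X+\sum_{i=0}^{\ell-1}T_iz_i,\qquad \Gamma=(G\otimes_kF)/(u).$$
Let $V_n$ be the image of $G_{<n}\otimes F$ in $\Gamma$. The top degree form of $u$ is the nonzerodivisor $X$, so $\dim_FV_n=h(n)$ and $\dim_F\Gamma=e_0$.

Solving $u=0$ for $T_0$ shows that $\Gamma$ is a localization of $G[T_1,\dots,T_{\ell-1}]$, a ring whose nilradical is prime. So $\Gamma$ is local. Its residue field is $E=(\bar G\otimes F)/(u)$, which is the fraction field of $\bar G[T_1,\dots,T_{\ell-1}]$. In particular $X$ is a unit of $\Gamma$, and its inverse lies in $F[X]$. By Step 1, $V_{\rho+1}$ generates $\Gamma$.

By the maximality of $\rho$, there is an element of $I_\rho$ outside $xR+I_{\rho+1}$. Its class $y\in G_\rho$ has image outside $X\bar G$. Let $U\subset V_{\rho+1}$ be the span of the images of $z_0,\dots,z_{\ell-1},y$. The top degree form of a nonzero multiple of $u$ in $\bar G\otimes F$ is divisible by $X$. That of a nontrivial linear combination of $z_0,\dots,z_{\ell-1},y$ is not. Hence $\dim U=\ell+1$, and $U$ injects into $E$.

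We have $V_{\rho+1}V_{j\rho}\subset V_{(j+1)\rho}$. If $h((j+1)\rho)<e_0$, then Lemma~\ref{dyson}, with $V=V_{\rho+1}$ and $Y=V_{j\rho}$, gives a field $H$ between $F$ and $E$ such that
$$h((j+1)\rho)-h(j\rho)\geq\max\{[H:F],\ \ell+1-[H:F]\}.$$
The right side is always at least $(\ell+1)/2$. If $\kappa=k$, we can scale $x$ and the $z_i$ so that $X$ and $z_i$ map to $\tau^\nu$ and $\tau^{a_i}$, with distinct exponents $a_i<\nu$. Then $E$ is a subfield of the field $E^*$ of Lemma~\ref{fields}. So either $H=F$ or $[H:F]\geq\ell$, and in both cases the right side is at least $\ell$. This proves \eqref{growth} and the theorem.
\end{proof}

\begin{example}\label{exB}
Let $e>\ell\geq1$. Let $R\subset k[[\tau]]$ be the ring of the numerical semigroup
$$\langle e-\ell+1,\ e-\ell+2,\ \dots,\ e+1\rangle\cup\{N,N+1,\dots\},\qquad N\geq e,$$
and let $I=R\cap\tau^ek[[\tau]]$. The ring has essential rank one, and $I$ is integrally closed with multiplicity $e$ and colength $\ell$. Since $R[I/\tau^e]=k[[\tau]]$, the number of gaps of the semigroup is $e_1$. For $N=e$ this number is $e-\ell$. For large $N$ the semigroup is the union of the intervals $[j(e-\ell+1),\,j(e+1)]$, $j\geq0$. There are $[e-j\ell]_+$ gaps between the $(j-1)$st interval and the $j$th. So the bound of Theorem~\ref{oneB} is attained. As $N$ varies, so is every value between $e-\ell$ and this bound.
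\end{example}

\section{Higher Dimension}

We pass to dimension one by the construction used in \cite[Section 3]{HH}. Let $J=(x_1,\dots,x_d)$ be a minimal reduction of $I$, write $x=x_1$, and put $T=R[x_2/x,\dots,x_d/x]$. The $x_i$ form a regular sequence, so
$$T/xT\cong(R/J)[X_2,\dots,X_d].$$
Thus $\m T$ is the only minimal prime of $xT$. The ring $A=T_{\m T}$ is Cohen-Macaulay of dimension one, its residue field is infinite, and $xA$ is a reduction of $IA$.

The following lemma is close to \cite[Lemma 3.1]{HH}, where $R$ is an analytically unramified domain and $I=\bar I$. We give a proof without these assumptions. It rests on a theorem of Itoh \cite[Theorem 1]{It}, proved by Huneke \cite{Hu} for rings containing a field: if an ideal $J$ of a Noetherian ring is generated by a regular sequence, then $J^n\cap\overline{J^{n+1}}=J^n\bar J$ for all $n\geq1$.

\begin{lemma}\label{reduce}
We have $\overline{IA}=\bar IA$. The invariants $e_0$, $e_1$, $\ell$ and $b$ of $IA$ are equal to those of $I$.
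\end{lemma}

\begin{proof}
Let $f\in T$ satisfy an equation $f^r+\sum_{i=1}^ra_ix^if^{r-i}=0$ with $a_i\in T$. Choose $n\geq 1$ such that $x^nf$ and all the $x^na_i$ lie in $J^n$. Multiplying the equation by $x^{nr}$ shows that $x^nf$ is integral over $J^{n+1}$. By Itoh's theorem $x^nf\in J^n\bar I$, so $f\in\bar IT$. Hence $\overline{xT}=\bar IT$. Integral closure commutes with localization, so $\overline{IA}=\bar IA$.

For every ideal $\mathfrak a\supset J$, the ring $A/\mathfrak aA$ is the localization of $(R/\mathfrak a)[X_2,\dots,X_d]$ at the extension of $\m$. So $\len(A/\mathfrak aA)=\len(R/\mathfrak a)$. Taking $\mathfrak a$ to be $J$, $\bar I$ and $\m I+J$ proves the assertion for $e_0$, $\ell$ and $b$.

Let $\mathcal R=\bigoplus J^n$ be the Rees algebra of $J$. The graded $\mathcal R$-module $M=\bigoplus I^n/J^n$ is finitely generated and is killed by a power of $\m$. Since $\len(R/J^n)=e_0\binom{n+d-1}{d}$, the coefficient of $n^{d-1}/(d-1)!$ in its Hilbert polynomial is $e_1(I)$. Now $\mathcal R/\m\mathcal R$ is a polynomial ring in $d$ variables over $k$. By the associativity formula, the same coefficient is the length of the homogeneous localization of $M$ at $\m\mathcal R$. This localization is the $A$-module $A[I/x]/A$, whose length is $e_1(IA)$.
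\end{proof}

\begin{definition}
As in \cite[Definition 3.2]{HH}, the \emph{essential rank} of $I$ is the least essential rank of the rings $A$ obtained from minimal reductions of $I$.
\end{definition}

The maximal ideals of the integral closure of $A$ correspond to the Rees valuations of $I$; see \cite[Chapter 10]{SH} and \cite[Discussion 3.3]{HH}. In particular, $A$ is unibranch when $I$ has only one Rees valuation.

\begin{theorem}\label{mainA}
Let $R$ be a Cohen-Macaulay local ring of dimension $d\geq1$ and $I$ an $\m$-primary ideal. Then $e_1\leq\binom{e_0-\ell+1}{2}-\binom b2$. If $\bar I\neq\m$, then
$$e_1\leq\binom{e_0-\ell}{2}-\binom{b-1}{2}+1.$$
\end{theorem}

\begin{proof}
Apply Theorem~\ref{oneA} to $IA$ and use Lemma~\ref{reduce}. The condition $\bar I\neq\m$ means that $\ell\geq2$, so it passes to $IA$.
\end{proof}

\begin{theorem}\label{mainB}
Let $R$ be a Cohen-Macaulay local ring of dimension $d\geq1$ and $I$ an $\m$-primary ideal. If $I$ has essential rank one, then
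$$e_1\leq\sum_{j\geq1}[e_0-j\ell]_+<\frac{e_0^2}{2\ell}.$$
If $I$ has only one Rees valuation, then with $\theta=\lceil(\ell+1)/2\rceil$,
$$e_1\leq\sum_{n\geq0}[e_0-\ell-n\theta]_+<\frac{e_0^2}{\ell+1}.$$
\end{theorem}

\begin{proof}
Choose $J$ so that $A$ has the essential rank of $I$. In both cases $A$ is unibranch, and the bounds by the sums follow from Theorem~\ref{oneB} and Lemma~\ref{reduce}. For any $\theta$ with $1\leq\theta\leq\ell$ and any $N$ we have
$$\sum_{n=0}^{N-1}(c-n\theta)=N\Big(c+\frac\theta2\Big)-\frac{\theta N^2}{2}\leq\frac{(c+\theta/2)^2}{2\theta}<\frac{e_0^2}{2\theta},$$
which gives the strict inequalities.
\end{proof}

\begin{corollary}\label{range}
Fix $d\geq1$, $\ell\geq2$ and $c\geq1$. Consider the integrally closed ideals of colength $\ell$ and multiplicity $e_0=c+\ell$ in Cohen-Macaulay local rings of dimension $d$.
\begin{enumerate}
\item The values of $e_1$ are exactly the integers from $c$ to $\binom c2+1$.
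\item For ideals of essential rank one, the values of $e_1$ are exactly the integers from $c$ to $\sum_{j\geq1}[e_0-j\ell]_+$.
\item The essential rank is at most $c+1$. For ideals of any given essential rank $t$ with $2\leq t\leq c+1$, the largest value of $e_1$ is $\binom c2+1$.
\item For ideals with $d+b$ minimal generators, where $2\leq b\leq c$, the largest value of $e_1$ is $\binom c2-\binom{b-1}{2}+1$.
\end{enumerate}
All these values occur in analytically unramified domains with algebraically closed residue field.
\end{corollary}

\begin{proof}
The lower bound is Northcott's, and the upper bounds are Theorems~\ref{mainA} and~\ref{mainB}. The inequality $t\leq c+1$ was proved in Section 2, and it extends by Lemma~\ref{reduce}.

For $d=1$ the values are attained in Examples~\ref{exA} and~\ref{exB}. By a theorem of Lech \cite{Le}, a complete Noetherian local ring of positive depth containing a field is the completion of a Noetherian local domain. The rings in the examples are reduced, so we may replace them by analytically unramified domains without changing any of the invariants.

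For $d>1$, start from such a pair $(R,I)$ of essential rank $t$, and put
$$R'=R[Y_2,\dots,Y_d]_{(\m,Y_2,\dots,Y_d)},\qquad I'=(I,Y_2,\dots,Y_d)R'.$$
The ideal $I'$ is the preimage of $I$ under $R'\to R$, so it is integrally closed of colength $\ell$. Its associated graded ring is a polynomial ring over that of $I$. Hence $e_0$, $e_1$ and $b$ are unchanged. For the reduction $(x,Y_2,\dots,Y_d)$, the ring $A$ is a polynomial ring over $R$ localized at the extension of $\m$. It has essential rank $t$, and its integral closure has $t$ maximal ideals. So $I'$ has $t$ Rees valuations, and no other reduction gives a smaller essential rank.
\end{proof}

\begin{discussion}
We compare these results with the earlier bounds, assuming that $\bar I\neq\m$. In both bounds of Hanumanthu and Huneke the integer subtracted from $e_0$ is at most $\ell-1$. So those bounds are at least $\binom{c+1}{2}$, and \eqref{A} is smaller by at least $c-1$.

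Suppose that $I$ is not a parameter ideal. Then $\binom{\mu(I)-d}{2}+\len(\bar I/I)\leq\binom b2$. The right side of \eqref{rv} therefore exceeds that of \eqref{A} by at least $\ell c+\binom\ell2-\ell-(b-1)$, which is at least $c$. The bounds in \cite{E2,E3,DEH} use other data, such as the order of $I$ and the Hilbert coefficients of $\m$, and they may be better than ours when $I$ lies in a high power of $\m$.

Theorem~\ref{mainA} gives $e_1\leq\binom{e_0-2}{2}+1$ whenever $e_0(I)\neq e_0(\m)$. The same inequality without the final $1$ is quoted in \cite[Remark 1.4]{E3}. That form is not correct, as \cite[Example 2.2]{HH} and Example~\ref{exA} show.

For a concrete case, take the ideal $I=(\tau^9,\tau^{10},\tau^{14},\tau^{15})$ of $k[[\tau^7,\tau^8,\tau^9,\tau^{10}]]$ from \cite[Discussion 3.8]{HH}. It has $e_0=e_1=9$, $\ell=3$ and essential rank one. The bounds \eqref{rv} and \eqref{hh} are $31$ and $21$, while \eqref{B} gives the exact value $6+3=9$.

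One question remains. Suppose that $I$ has a single Rees valuation but essential rank greater than one. We do not know whether \eqref{B} still holds. Theorem~\ref{mainB} proves it for $\ell\leq2$, and for larger $\ell$ gives a bound which is weaker by a factor less than two as $e_0\to\infty$.
\end{discussion}

\end{document}
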